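\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bb}{\bm b}\newcommand{\br}{\bm r}\newcommand{\bs}{\bm s}
\newcommand{\bp}{\bm p}\newcommand{\bq}{\bm q}\newcommand{\bk}{\bm\kappa}
\newcommand{\bD}{\bm\Delta}\newcommand{\bT}{\mathbf T}
\newcommand{\ket}[1]{|#1\rangle}\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Sm}{\mathsf S}\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Nonlinear $k_\perp$-factorization for Dijet Production off Nuclei\\ at a Finite Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear $k_\perp$-factorization expresses the spectrum of dijets produced off a nucleus through convolutions of the collective nuclear glue. It has been known at large $N_c$ and as an expansion in $1/N_c$. Here we derive it in closed form at finite $N_c$, for arbitrary jet momenta and nuclear thickness. For quark-gluon dijets, the integral over the depth of the color excitation is replaced by an integral over the complex plane with an explicit rational kernel, which depends on color factors only. The integrand contains one free-nucleon gluon density and six collective ones. The triplet, sextet and 15-plet final states are obtained separately. The same formula covers quark-antiquark dijets in Deep Inelastic Scattering (DIS) and in gluon-nucleus collisions. For gluon-gluon dijets the integral runs over a sphere at $N_c=3$ and over a torus at $N_c\geq4$. Thus the degree of nonlinearity, which grows from order to order in $1/N_c$, is at most seven in the full result. For dijets containing a quark we prove that no target-independent factorization of the four-parton $\Sm$-matrix has a lower degree, and that each one involves nuclear slices of negative thickness.
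\end{abstract}
\maketitle

\section{Introduction}

Partons produced at small $x$ off a heavy nucleus exchange many gluons with the target, and their spectra are not linear in any gluon density. Nikolaev, Sch\"afer, Zakharov and Zoller showed that dijet spectra still admit an explicit description in momentum space. They are multiple convolutions of the light-cone wave function, the unintegrated glue of a free nucleon, and the collective glue of slices of the nucleus. This nonlinear $k_\perp$-factorization was derived for DIS \cite{DIS}, for quark-gluon dijets \cite{QG} and for gluon-initiated dijets \cite{Classes,GG}.

These relations rely on the large-$N_c$ approximation. The cross section contains the $\Sm$-matrix of a four-parton state, which is the exponential of a matrix in color space. At large $N_c$ a single color transition matters, and one integrates over the depth at which it occurs. At finite $N_c$ any number of transitions contributes. For quark-gluon dijets the eigenvalues are roots of a cubic whose coefficients depend on the dipole sizes. It was concluded in \cite{QG} that the Fourier transforms are then accessible only numerically, and that each further color transition raises the degree of nonlinearity.

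Later work at finite $N_c$ has followed two lines. In coordinate space, the four-parton $\Sm$-matrix is known as a matrix exponential for every parton pair \cite{KW,BGV,DMXY,CP}, and the matrix is related to the soft anomalous dimension of hard scattering \cite{KOS,DM,CP}. Spectra are obtained from such correlators by numerical Fourier transformation \cite{LM,MMSS}, which is a demanding task even at large $N_c$ \cite{Duan}. In momentum space, factorization at finite $N_c$ has been established for jets much harder than the saturation scale, in terms of several transverse momentum dependent gluon distributions \cite{Kotko,MPR,CKS,Wang}. Even for those distributions it has been remarked that the convolution formulas of the large-$N_c$ limit are lost \cite{DRS}. To our knowledge, no closed factorization formula has been given at finite $N_c$ for general jet momenta.

In this paper we derive one for $q\to qg$, $\gamma^*\to q\bar q$, $g\to q\bar q$ and $g\to gg$. The idea is to trade the sum over the eigenvalues of the color matrix for an integral over a fixed family of color states. For each member of the family the exponent is linear in the dipole cross section, and the Fourier transforms can be done at once.

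The mathematical background is the Weyl calculus, which writes $\exp(uA+vB)$ for Hermitian matrices $A,B$ as the Laplace transform of a distribution \cite{Anderson,Nelson,BY,JS}. Nelson's formula \cite{Nelson} represents this distribution, for $d\times d$ matrices, by $d-1$ derivatives of an average over all states. We need a single derivative and a two-dimensional integral, whatever $d$ is. Our integral runs over the spectral curve of $A$ and $B$, which was also the setting of Stahl's proof of the Bessis-Moussa-Villani conjecture \cite{Stahl}; see \cite{Heinavaara} for a related representation of traces. The derivation below is independent of those results.

The paper is organized as follows. Sec.~II recalls the master formula, and Sec.~III reduces the four-parton cross section to two color operators. Sec.~IV contains the integral representation for the $\Sm$-matrix. The principal result, Eq.~(\ref{main}), is derived in Sec.~V, where we also check its limits and evaluate it for a Gaussian glue. The other channels are treated in Sec.~VI. In Sec.~VII we show that the degree of nonlinearity cannot be reduced. Sec.~VIII summarizes the results.

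\section{The master formula for dijet production off nuclei}

\subsection{Kinematics and approximations}

Consider the excitation $0\to1+2$ of an incident parton $0$. In the quark-gluon case, parton $1$ is the quark and parton $2$ the gluon. Parton $2$ has the momentum fraction $z$ and transverse momentum $\bp$, and $\bD$ is the total transverse momentum of the dijet. We write
\begin{equation}
N\equiv N_c,\qquad c_i=\frac{C_i}{C_F},\qquad \alpha=\frac{C_A}{2C_F}=\frac{N^2}{N^2-1},
\end{equation}
where $C_i$ is the Casimir operator of parton $i$.

The dynamical assumptions are those of \cite{QG}. The splitting is treated to lowest order and is coherent over the whole nucleus. Nucleons scatter independently, each by two-gluon exchange. Equivalently, the target is a Gaussian field of the McLerran-Venugopalan type \cite{MV}. It is specified by its thickness $T=T(\bb)$ and by the dipole cross section
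\begin{equation}
\sigma(\br)=\int d^2\bk\,f(\bk)\,[1-e^{i\bk\br}],\qquad \sigma_0=\int d^2\bk\,f(\bk)<\infty,
\label{sigma}
\end{equation}
with an azimuthally symmetric free-nucleon glue $f\geq0$. The light-cone wave function $\Psi(\br)$ is integrable, as it is at nonzero virtuality. Its argument $z$ and the helicity sums are left implicit.

Let primes denote the conjugate amplitude, and put $\br=\bb_2-\bb_1$, $\br'=\bb_2'-\bb_1'$, $\bs=\bb_1-\bb_1'$. The master formula of \cite{QG} reads
\begin{align}
\frac{d\sigma}{d^2\bb\,dz\,d^2\bp\,d^2\bD}={}&\int\frac{d^2\bs\,d^2\br\,d^2\br'}{(2\pi)^4}\,
e^{-i\bD\bs-i\bp(\br-\br')}\,\Psi(\br)\Psi^*(\br')\nonumber\\
&\times\Big\{\Sm^{(4)}+e^{-\frac12T\sigma_2}-e^{-\frac12T\sigma_3}-e^{-\frac12T\sigma_3'}\Big\}.
\label{master}
\end{align}
The two- and three-parton cross sections are
\begin{align}
\sigma_2&=c_0\,\sigma(\bs+z\br-z\br'),\nonumber\\
\sigma_3&=\beta_0\,\sigma(\br)+(c_1-\beta_0)\,\sigma(\bs-z\br')+(c_2-\beta_0)\,\sigma(\bs+\br-z\br'),
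\label{sigma23}
\end{align}
with $\beta_0=(c_1+c_2-c_0)/2$. One obtains $\sigma_3'$ from $\sigma_3$ by $\br\leftrightarrow\br'$, $\bs\to-\bs$. The four-parton $\Sm$-matrix is
\begin{equation}
\Sm^{(4)}=\frac{\bra F\exp(-\frac12T\hat\Sigma)\ket{R_0}}{\langle F\ket{R_0}},\qquad
\hat\Sigma=-\frac1{C_F}\sum_{i<j}\bT_i\!\cdot\!\bT_j\;\sigma(\bb_i-\bb_j).
\label{S4}
\end{equation}
It acts on the color-singlet states of the partons $1,2,1',2'$, the primed ones being antipartons. In the state $\ket{R_0}$ the pair $12$ is coupled to the color of the incident parton. The unit vector $\ket F$, in which $11'$ and $22'$ are separately singlets, performs the sum over final colors.

\subsection{The collective glue for a slice of the nucleus}

As in \cite{QG}, the collective glue of a slice of relative thickness $\lambda$ and the distorted wave function are defined by
\begin{align}
e^{-\frac12\lambda T\sigma(\br)}&=\int d^2\bk\,\Phi(\lambda;\bk)\,e^{i\bk\br},\label{Phi}\\
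\Psi(\lambda;\bp)&=\int d^2\br\,e^{-i\bp\br}\,\Psi(\br)\,e^{-\frac12\lambda T\sigma(\br)}
=\int d^2\bk\,\Phi(\lambda;\bk)\Psi(\bp-\bk),
\end{align}
where $\Psi(\bp)\equiv\Psi(0;\bp)$. In terms of the $j$-fold convolutions of $f$,
\begin{equation}
\Phi(\lambda;\bk)=e^{-\lambda\nu}\Big[\delta(\bk)+\sum_{j\geq1}\frac{(\lambda T/2)^j}{j!}f^{*j}(\bk)\Big],\qquad \nu=\tfrac12\sigma_0T .
\label{Phiseries}
\end{equation}
This is a finite signed measure for every real $\lambda$. Negative values of $\lambda$ are needed already for $\sigma_3$, since $c_1-\beta_0=-1/(N^2-1)$ for $q\to qg$.

\section{The coupled-channel operator for the 4-parton state}

\subsection{Reduction to two color operators}

Define the Hermitian operators
\begin{equation}
A=-2\,\bT_1\!\cdot\!\bT_2,\qquad B=-2\,\bT_1\!\cdot\!\bT_{2'}.
\end{equation}
The total color charge vanishes. Hence $-2\bT_{1'}\!\cdot\!\bT_{2'}=A$, $-2\bT_2\!\cdot\!\bT_{1'}=B$, and $-2\bT_i\!\cdot\!\bT_{i'}=2C_i-A-B$ for $i=1,2$. It follows that $\hat\Sigma=\Sigma(A/2C_F,B/2C_F)$, where
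\begin{align}
\Sigma(\beta,\gamma)={}&\beta\,[\sigma(\br)+\sigma(\br')]+\gamma\,[\sigma(\bs+\br)+\sigma(\bs-\br')]\nonumber\\
&+(c_1-\beta-\gamma)\,\sigma(\bs)+(c_2-\beta-\gamma)\,\sigma(\bs+\br-\br').
\label{Sigma}
\end{align}
We also write $\Sigma(\beta,\gamma)=\Sigma(0,0)+\beta\Theta+\gamma\Omega$, which defines $\Theta$. The coefficient of $\gamma$ is the transition cross section of \cite{DIS,QG},
\begin{align}
\Omega&=\sigma(\bs+\br)+\sigma(\bs-\br')-\sigma(\bs)-\sigma(\bs+\br-\br')\nonumber\\
&=\int d^2\bk\,f(\bk)\,e^{i\bk\bs}\,[1-e^{i\bk\br}][1-e^{-i\bk\br'}].
\label{Omega}
\end{align}

The operator $\hat\Sigma$ is nonnegative, since
\begin{equation}
\hat\Sigma=\frac1{2C_F}\int d^2\bk\,f(\bk)\Big(\sum_i\bT_ie^{i\bk\bb_i}\Big)^{\!\dagger}\!\cdot\Big(\sum_j\bT_je^{i\bk\bb_j}\Big).
\label{positive}
\end{equation}
Therefore $\Sigma(\beta,\gamma)\geq0$ whenever $2C_F\beta$ and $2C_F\gamma$ are the expectation values of $A$ and $B$ in a common state. All the pairs $(\beta,\gamma)$ in our factorization formulas are of this kind.

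\subsection{Dijets containing a quark}

Let parton $1$ be a quark. The singlet states $\ket R$ are labeled by the multiplet $R$ of the pair $12$, and
\begin{equation}
A\ket R=a_R\ket R,\quad a_R=C_1+C_2-C_R,\qquad
\ket F=\sum_R\sqrt{p_R}\,\ket R,\quad p_R=\frac{\dim R}{\sum_{R'}\dim R'} .
\end{equation}
For quark-gluon dijets with $N\geq3$, naming the multiplets by their $SU(3)$ dimensions,
\begin{gather}
a_3=N,\qquad a_6=1,\qquad a_{15}=-1,\nonumber\\
p_3=\frac1{N^2-1},\qquad p_6=\frac{N-2}{2(N-1)},\qquad p_{15}=\frac{N+2}{2(N+1)} .
\label{qgdata}
\end{gather}

Now $A+B=(\bT_1+\bT_{1'})^2$ is the Casimir operator of a quark-antiquark pair. It vanishes on $\ket F$, the only state in which this pair is a singlet, and equals $N$ on the orthogonal complement. Thus
\begin{equation}
B=N(1-P)-A,\qquad P=\ket F\bra F ,
\label{rankone}
\end{equation}
and $\hat\Sigma$ is the sum of a diagonal matrix and a matrix of rank one.\footnote{The off-diagonal elements $-\alpha\sqrt{p_Rp_{R'}}\,\Omega$ agree with Sec.~IV\,D of \cite{QG}. In the arXiv version of that paper the term proportional to $\Omega$ in the sextet and 15-plet diagonal elements is printed with the opposite sign to ours. Our sign is the one that gives the large-$N_c$ eigenvalue $\Sigma_2$ used there.} Up to a multiple of the unit matrix, $-\frac12T\hat\Sigma$ equals
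\begin{equation}
M=uA+vP,\qquad u=\frac{T(\Omega-\Theta)}{4C_F},\qquad v=\tfrac12\alpha T\Omega .
\label{M}
\end{equation}
The dipole sizes enter $M$ only through the numbers $u$ and $v$. Below, the subscript $0$ on $a$, $p$ and $g$ refers to $R_0$.

\section{Integral representation for the 4-parton $\Sm$-matrix}

\subsection{A family of color states}

For complex $w$ consider the state $\ket{\psi_w}=(w-A)^{-1}\ket F$, and put
\begin{equation}
g_R=\frac1{w-a_R},\qquad G(w)=\sum_Rp_Rg_R,\qquad n=\sum_Rp_R|g_R|^2,\qquad \pi_R=\frac{p_R|g_R|^2}{n}.
\end{equation}
Here $n$ is the squared norm of $\psi_w$, and $\pi_R$ is the probability of the multiplet $R$ in this state. The expectation values of $A$ and $P$ are
\begin{equation}
x(w)=\sum_R\pi_Ra_R,\qquad t(w)=\frac{|G(w)|^2}{n}.
\label{xt}
\end{equation}
Clearing denominators shows that the ray of $\psi_w$ is defined for all $w$. It is $\ket R$ at $w=a_R$ and $\ket F$ at $w=\infty$. Hence $x$ and $t$ are real-analytic on the Riemann sphere. They are also invariant under $w\to\bar w$.

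Taking the scalar product of $(w-A)\ket{\psi_w}=\ket F$ with $\psi_w$ gives $(w-x)n=\bar G$, or $t=(w-x)G$. Since $G$ is holomorphic,
\begin{equation}
\bar\partial t=-G\,\bar\partial x,\qquad \bar\partial\equiv\partial/\partial\bar w .
\label{dbar}
\end{equation}
Furthermore, $\bar\partial\pi_R=\pi_R(\sum_S\pi_S\bar g_S-\bar g_R)$ and $\bar g_S-\bar g_{S'}=(a_S-a_{S'})\bar g_S\bar g_{S'}$, so that
\begin{equation}
\bar\partial x=-\sum_{S<S'}\pi_S\pi_{S'}(a_S-a_{S'})^2\,\bar g_S\bar g_{S'} .
\label{dbarx}
\end{equation}

\subsection{From the sum over eigenvalues to an integral}

Let $u$ and $v$ be real and nonzero. On the real axis $G$ decreases strictly between its poles and vanishes at infinity. The equation $vG(w)=u$ therefore has as many simple real roots $w_j$ as there are multiplets. At these roots $M\ket{\psi_w}=uw\ket{\psi_w}$, and the squared norm is $-G'(w_j)$. The contribution of the final multiplet $R$ to $\bra Fe^M\ket{R_0}/\langle F\ket{R_0}$ is then
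\begin{equation}
S_R\equiv\sqrt{\frac{p_R}{p_0}}\,\bra Re^M\ket{R_0}=\sum_j e^{uw_j}\,\frac{p_Rg_Rg_0}{-G'}\bigg|_{w=w_j}.
\label{spectral}
\end{equation}

Introduce the two functions
\begin{equation}
h(w)=\frac{v\,p_Rg_Rg_0}{u-vG},\qquad E(w)=e^{ux(w)+vt(w)} .
\end{equation}
The first is rational and falls as $w^{-2}$. It has simple poles at the $w_j$, and its residues there are the coefficients of $e^{uw_j}$ in (\ref{spectral}). Its only other pole occurs for $R=R_0$, at $w=a_0$, with residue $-1$. The second function is smooth on the sphere. Its exponent is the expectation value of $M$ in $\psi_w$, so $E(w_j)=e^{uw_j}$ and $E(a_0)=e^{ua_0+vp_0}$.

The Cauchy-Pompeiu formula, which is the identity $\bar\partial(1/w)=\pi\delta^{(2)}(w)$ integrated by parts, gives
\begin{equation}
\sum_{\rm poles}E\,\mathrm{Res}\,h=-\frac1\pi\int d^2w\;h\,\bar\partial E .
\label{CP}
\end{equation}
By (\ref{dbar}), we have
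\begin{equation}
\bar\partial E=(u-vG)\,E\,\bar\partial x .
\end{equation}
This is the decisive step: the factor $u-vG$ cancels the denominator of $h$, and the eigenvalues disappear from the problem. We are left with
\begin{equation}
S_R=\delta_{RR_0}\,e^{ua_0+vp_0}+v\int d^2w\,k_R(w)\,e^{ux(w)+vt(w)},
\label{rep}
\end{equation}
where, by (\ref{dbarx}),
\begin{equation}
k_R=-\frac{p_R}{\pi}\re\big[g_Rg_0\,\bar\partial x\big]
=\frac{p_R}{\pi}\sum_{S<S'}\pi_S\pi_{S'}(a_S-a_{S'})^2\,\re\big[g_Rg_0\,\bar g_S\bar g_{S'}\big].
\label{kR}
\end{equation}
The imaginary part has been dropped because it is odd under $w\to\bar w$.

The kernel is at most $O(|w-a_S|^{-1})$ near the points $a_S$ and is $O(|w|^{-4})$ at infinity. It is thus absolutely integrable. Both sides of (\ref{rep}) are entire in $u$ and $v$, so the restriction to nonzero real values can be dropped.

We now restore the multiple of the unit matrix omitted in (\ref{M}). In view of (\ref{rankone}), define
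\begin{equation}
\beta(w)=\frac{x(w)}{2C_F},\qquad \gamma(w)=\alpha[1-t(w)]-\beta(w).
\label{betagamma}
\end{equation}
At $w=a_0$ these equal $\beta_0$ and $\gamma_0=\alpha(1-p_0)-\beta_0$. Summing over $R$, with $k=\sum_Rk_R$, we obtain
\begin{equation}
\Sm^{(4)}=e^{-\frac12T\Sigma(\beta_0,\gamma_0)}
+\tfrac12\alpha T\,\Omega\int d^2w\,k(w)\,e^{-\frac12T\Sigma(\beta(w),\gamma(w))}.
\label{S4rep}
\end{equation}
This is an algebraic identity in the six dipole cross sections. The functions $k$, $\beta$ and $\gamma$ depend neither on the target nor on the parton positions.

\subsection{The inclusive kernel}

By (\ref{dbar}), $k=\pi^{-1}\re[g_0\bar\partial t]$. In polar coordinates $w=a_0+\rho e^{i\varphi}$ this becomes
\begin{equation}
k(w)\,d^2w=\frac{d\varphi}{2\pi}\,\frac{\partial t}{\partial\rho}\,d\rho .
\label{polar}
\end{equation}
Along each ray $t$ runs from $p_0$ to $1$ and stays in $[0,1]$. With at most three multiplets, $t$ is a ratio of polynomials in $\rho$ of degree at most four, so it takes no value more than four times. Consequently
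\begin{equation}
\int d^2w\,k=1-p_0,\qquad \int d^2w\,|k|\leq4 .
\label{norm}
\end{equation}
By (\ref{positive}), every exponential in (\ref{S4rep}) lies between $0$ and $1$. The representation therefore involves no cancellation between exponentially large terms, however thick the nucleus is.

For quark-gluon dijets, (\ref{qgdata}) gives $G=(w^2-Nw+1)/[(w-N)(w^2-1)]$. In the physical case $N=3$, put
\begin{equation}
Z_3=|w^2-1|^2,\qquad Z_6=2|w-3|^2|w+1|^2,\qquad Z_{15}=5|w-3|^2|w-1|^2 .
\end{equation}
With $Z=Z_3+Z_6+Z_{15}$ we then have $\pi_R=Z_R/Z$ and
\begin{equation}
t=\frac{8|w^2-3w+1|^2}{Z},\qquad \beta=\frac38\cdot\frac{3Z_3+Z_6-Z_{15}}{Z},\qquad \gamma=\frac98(1-t)-\beta .
\end{equation}

\section{Nonlinear $k_\perp$-factorization at finite $N_c$}

\subsection{The dijet spectrum in momentum space}

The Fourier transforms of the two terms of (\ref{S4rep}) are the cases $m=0,1$ of
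\begin{equation}
J_m(\beta,\gamma)=\int\frac{d^2\bs\,d^2\br\,d^2\br'}{(2\pi)^2}\,e^{-i\bD\bs-i\bp(\br-\br')}\,\Psi(\br)\Psi^*(\br')\,
\big(\tfrac12T\Omega\big)^m e^{-\frac12T\Sigma(\beta,\gamma)} .
\label{Jm}
\end{equation}
By (\ref{Sigma}), the exponential is a product of six dipole $\Sm$-matrices. Those with the arguments $\br$ and $\br'$ distort the wave functions. To those with the arguments $\bs$, $\bs+\br-\br'$, $\bs+\br$ and $\bs-\br'$ we apply (\ref{Phi}), with momenta $\bk_1,\dots,\bk_4$ in this order. Let
\begin{equation}
d\Gamma=\Phi(c_1-\beta-\gamma;\bk_1)\,\Phi(c_2-\beta-\gamma;\bk_2)\,\Phi(\gamma;\bk_3)\,\Phi(\gamma;\bk_4)\prod_{i=1}^4d^2\bk_i ,
\end{equation}
and write $\bq=\bp-\bk_2-\bk_3$, $\bq'=\bp-\bk_2-\bk_4$. The $\bs$ integration imposes momentum conservation. Using (\ref{Omega}), we find
\begin{align}
J_0={}&\int d\Gamma\,\delta\Big(\bD-\sum_i\bk_i\Big)\,\Psi(\beta;\bq)\,\Psi^*(\beta;\bq'),\label{J0}\\
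J_1={}&\frac T2\int d^2\bk\,f(\bk)\int d\Gamma\,\delta\Big(\bD-\bk-\sum_i\bk_i\Big)\nonumber\\
&\times\big[\Psi(\beta;\bq)-\Psi(\beta;\bq-\bk)\big]\big[\Psi(\beta;\bq')-\Psi(\beta;\bq'-\bk)\big]^* .
\label{J1}
\end{align}
The thickness parameters range over a compact set, the measures $\Phi$ are uniformly finite on it, and $\Psi(\br)$ and $k$ are integrable. The integrations can therefore be interchanged, and the results hold as measures in $\bD$.

The terms with $\sigma_2$, $\sigma_3$ and $\sigma_3'$ are transformed in the same way. The dijet spectrum is
\begin{align}
\frac{(2\pi)^2\,d\sigma}{d^2\bb\,dz\,d^2\bp\,d^2\bD}={}&\alpha\int d^2w\,k(w)\,J_1\big(\beta(w),\gamma(w)\big)\nonumber\\
&+J_0(\beta_0,\gamma_0)+\Phi(c_0;\bD)\,|\Psi(\bp-z\bD)|^2\nonumber\\
&-2\,\re\Big[\Psi^*(\bp-z\bD)\int d^2\bk\,\Phi(c_1-\beta_0;\bD-\bk)\nonumber\\
&\hspace{3.2cm}\times\Phi(c_2-\beta_0;\bk)\,\Psi(\beta_0;\bp-\bk)\Big].
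\label{main}
\end{align}
This is our principal result. For quark-gluon dijets,
\begin{equation}
c_0=c_1=1,\qquad c_2=2\alpha,\qquad \beta_0=\alpha,\qquad \gamma_0=-\frac{\alpha}{N^2-1}.
\end{equation}

The sextet and 15-plet spectra are given by the first line of (\ref{main}) alone, with $k$ replaced by $k_6$ or $k_{15}$. The triplet spectrum is the whole of (\ref{main}) with $k$ replaced by $k_3$, because the two- and three-parton terms contribute to $R_0$ only.

The first line is of the seventh degree in gluon densities. It contains $f$, four explicit factors $\Phi$, and one more $\Phi$ in each distorted wave function. The factors $\Phi(\gamma;\bk_3)\Phi(\gamma;\bk_4)$ have no counterpart at large $N_c$. They couple the gluon in one amplitude to the quark in the other, so that the two amplitudes are evaluated at different momenta.

\subsection{Limiting cases}

\emph{Coherent diffraction.} A term $\delta(\bD)$ arises when the first term of (\ref{Phiseries}) is taken in each explicit $\Phi$. There is no such term in $J_1$. In each of the other terms the thicknesses add up to $c_0$, and the diffractive contribution is
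\begin{equation}
\delta(\bD)\,e^{-c_0\nu}\,|\Psi(\beta_0;\bp)-\Psi(\bp)|^2 .
\end{equation}

\emph{The impulse approximation.} To first order in $T$, Eqs.~(\ref{S4rep}) and (\ref{norm}) give $\Sm^{(4)}=1-\frac12T\Sigma(\beta_0,-\beta_0)$. For $q\to qg$ the right side of (\ref{main}) becomes
\begin{align}
\tfrac12Tf(\bD)\Big\{&\alpha|\Psi(\bp)-\Psi(\bp-\bD)|^2+\alpha|\Psi(\bp-\bD)-\Psi(\bp-z\bD)|^2\nonumber\\
&-\frac{1}{N^2-1}|\Psi(\bp)-\Psi(\bp-z\bD)|^2\Big\},
\end{align}
which is $T$ times the finite-$N_c$ free-nucleon result of \cite{QG}.

\emph{Compact dijets.} For small $\br$ and $\br'$, $\Omega$ is small. Comparing (\ref{rep}) with first-order perturbation theory in $v$ gives
\begin{equation}
\int d^2w\,k_R\,e^{ux}=(1-\delta_{RR_0})\,p_R\int_0^1d\xi\;e^{u[\xi a_0+(1-\xi)a_R]} .
\end{equation}
In this limit the pair has the color $R_0$ down to the depth $\xi$ and the color $R$ afterwards. The broadening is then governed by the Casimir operators of the pair, as in \cite{CP}.

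\emph{Large $N_c$.} Duhamel's formula gives
\begin{equation}
\sum_RS_R=e^{ua_0}+v\int_0^1d\xi\;e^{\xi ua_0}\bra Fe^{(1-\xi)M}\ket F .
\end{equation}
For $q\to qg$ the norm of $A\ket F$ is $\sqrt2$. As $N\to\infty$ at fixed $Nu$ and $v$, the matrix element therefore tends to $e^{(1-\xi)v}$. By the uniform bound (\ref{norm}), convergence of the Laplace transforms implies weak convergence of the measures. Hence the image of $k\,d^2w$ in the $(\beta,\gamma)$ plane tends to $d\beta\,\delta(\gamma)\,d\gamma$ with $0\leq\beta\leq1$.

In this limit $\Phi(\gamma;\bk)=\delta(\bk)$, and $J_1$ contains $\Phi(1-\beta;\bk_1)\Phi(2-\beta;\bk_2)$ times a modulus squared. The remaining terms of (\ref{main}) combine into $\Phi(1;\bD)|\Psi(1;\bp-\bD)-\Psi(\bp-z\bD)|^2$. This is the main formula of \cite{QG}.

\subsection{The Gaussian glue}

Equation (\ref{S4rep}) does not require $\sigma_0$ to be finite. It applies in particular to the quadratic dipole cross section of the model \cite{GBW}. We choose units in which $\frac12T\sigma(\br)=\br^2$ and consider $q\to qg$. Then $\frac12T\Omega=2\br\br'$ and
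\begin{equation}
\tfrac12T\Sigma=L\,[\bs+\chi(\br-\br')]^2+H(\br^2+\br'^2)-2H'\,\br\br',
\end{equation}
where
\begin{equation}
L=1+2\alpha-2\beta,\qquad \chi=\frac{2\alpha-\beta}{L},\qquad H=2\alpha-L\chi^2,\qquad H'=H-\beta-\gamma .
\end{equation}
Here $L\geq1$ is the mean Casimir operator of the pair in units of $C_F$, and $H\geq|H'|$ by positivity of $\Sigma$.

For a massless quark of virtuality $Q^2$, the helicity sum has the form
\begin{equation}
\Psi(\br)\Psi^*(\br')={\cal N}(z)\,\br\br'\int_0^\infty d\mu\,d\mu'\,
e^{-\mu\br^2-\mu'\br'^2-\varepsilon^2/4\mu-\varepsilon^2/4\mu'},
\end{equation}
with $\varepsilon^2=z(1-z)Q^2$ and a factor ${\cal N}(z)$ proportional to the splitting function. All the transverse integrals in (\ref{Jm}) are now Gaussian. With $D=(\mu+H)(\mu'+H)-H'^2>0$,
\begin{align}
J_m={}&\frac{\pi{\cal N}}{8L}\,e^{-\bD^2/4L}\int_0^\infty d\mu\,d\mu'\,e^{-\varepsilon^2/4\mu-\varepsilon^2/4\mu'}\nonumber\\
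&\times\frac{\partial^{m+1}}{\partial H'^{\,m+1}}\bigg\{\frac1D\exp\Big[-\frac{(\mu+\mu'+2H-2H')(\bp-\chi\bD)^2}{4D}\Big]\bigg\}.
\end{align}
The six-dimensional Fourier integral of a matrix exponential is thus reduced to a four-dimensional integral of elementary functions, with no oscillating phase.

\section{Quark-antiquark and gluon-gluon dijets}

\subsection{Quark-antiquark dijets}

Sec.~IV used only the fact that parton $1$ is a quark. Equation (\ref{main}) therefore holds for $q\bar q$ dijets, with $c_1=c_2=1$ and
\begin{equation}
a_{\bf 1}=2C_F,\qquad a_{\bf 8}=-\frac1N,\qquad p_{\bf 1}=\frac1{N^2},\qquad p_{\bf 8}=1-\frac1{N^2}.
\end{equation}
In DIS, $R_0={\bf 1}$ and $c_0=0$. In gluon-nucleus collisions, $R_0={\bf 8}$ and $c_0=2\alpha$.

Let $R_1$ be the multiplet other than $R_0$, and change variables by $\sqrt{p_1/p_0}\;g_1/g_0=\sqrt{(1-\xi)/\xi}\;e^{i\phi}$. Then $0\leq\xi\leq1$, and (\ref{xt}) and (\ref{kR}) become
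\begin{gather}
x=\xi a_0+(1-\xi)a_1,\qquad t=\big|\sqrt{p_0\xi}+\sqrt{p_1(1-\xi)}\,e^{i\phi}\big|^2,\nonumber\\
k_{R_1}d^2w=p_1\,\frac{d\xi\,d\phi}{2\pi},\qquad
k_{R_0}d^2w=\sqrt{\frac{p_0p_1\xi}{1-\xi}}\,\cos\phi\;\frac{d\xi\,d\phi}{2\pi}.
\end{gather}
Compared with the large-$N_c$ depth integral of \cite{DIS}, the exact result needs one more integration, over the relative phase of the singlet and the octet.

\subsection{The resolvent for gluon-gluon dijets}

For $g\to gg$ the relation (\ref{rankone}) fails, and we compute the resolvent directly. Number the pairings $(12)(1'2')$, $(12')(21')$ and $(11')(22')$ by $i=1,2,3$. Let $A_1=A$, $A_2=B$ and $A_3=-2\bT_1\!\cdot\!\bT_{1'}$.

Normalize the generators by ${\rm Tr}\,t^at^b=\delta^{ab}$. Let $d_i$ be the product of two traces for the pairing $i$. Let $s_i$ be the single trace in which the partners of pairing $i$ are not adjacent, plus its reverse. For distinct $i,j,k$ the Fierz identity gives
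\begin{equation}
A_id_i=2Nd_i,\quad A_id_j=s_k-s_i,\quad A_is_j=Ns_j+2d_i,\quad A_is_i=-2d_j-2d_k .
\label{action}
\end{equation}
We have $\ket F\propto d_3$ and $\ket{R_0}\propto s_3-s_2$. The state $\ket{R_0}$ is odd under $1\leftrightarrow2$ and has $A=N$. These two facts fix the functional $\ell(\cdot)=\langle R_0|\cdot\rangle/\langle R_0|d_3\rangle$: on $(d_1,d_2,d_3,s_1,s_2,s_3)$ it takes the values $(0,-1,1,0,N,-N)$.

Up to a multiple of the unit matrix, $-\frac12T\hat\Sigma$ is now
\begin{equation}
M=u_1A+u_2B,\qquad u_1=-\frac{T\Theta}{4C_F},\qquad u_2=-\frac{T\Omega}{4C_F},
\end{equation}
and we put $u_3=0$. Since $M$ is real and symmetric, the required matrix element of the resolvent is ${\cal R}(\lambda)=\ell\big((\lambda-M)^{-1}d_3\big)$. For cyclic $(i,j,k)$ define
\begin{equation}
h_i=\lambda-2Nu_i,\qquad \tilde h_i=\tfrac12(h_j+h_k),\qquad \theta_i=u_j-u_k=\frac{\tilde h_j-\tilde h_k}{N},
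\end{equation}
and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $h_i$.

By (\ref{action}), the vector $\sum_i(X_id_i+Y_is_i)$ equals $(\lambda-M)^{-1}d_3$ if
\begin{equation}
h_iX_i=\delta_{i3}+2(\theta_kY_j-\theta_jY_k),\qquad \tilde h_iY_i=\theta_jX_j-\theta_kX_k .
\end{equation}
The second set of equations implies $\sum_i\tilde h_iY_i=0$. With $Y=\sum_iY_i$, the two sets then give
\begin{equation}
h_iX_i=\delta_{i3}+\frac2N\tilde h_iY,\qquad \tilde h_1\tilde h_2\tilde h_3\,Y=N\sum_i\theta_i^2\tilde h_iX_i .
\end{equation}
We eliminate $X_i$ with the help of the identity
\begin{equation}
\sum_{j<k}h_jh_k(h_j^2-h_k^2)^2=8\tilde h_1\tilde h_2\tilde h_3\,(e_1^3-4e_1e_2+9e_3).
\end{equation}
To verify it, note that the left side vanishes at $h_j=-h_k$. The quotient is a symmetric cubic, which is fixed by the cases $h_3=0$ and $h_1=h_2=h_3$. The result is
\begin{equation}
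Y=\frac{N^3\theta_3^2h_1h_2}{\tilde h_1\tilde h_2\,{\cal D}},\qquad {\cal D}=(N^2-9)e_3-e_1(e_1^2-4e_2).
\end{equation}
The cubic ${\cal D}$ is the one known from the soft anomalous dimension of $gg\to gg$ \cite{KOS,DM}. Substitution gives
\begin{equation}
{\cal R}=X_3-X_2+N(Y_2-Y_3)=\frac{\tilde h_1}{h_3\tilde h_2}+\frac{2Y\tilde h_1(h_2-h_3)e_1}{Ne_3}.
\end{equation}
Using $\tilde h_2=\lambda-Nu_1$ and $h_2-h_3=-2Nu_2$, this is
\begin{equation}
{\cal R}=\frac1{\lambda-Nu_1}-\frac{Nu_2\,{\cal Q}}{(\lambda-Nu_1)\,{\cal D}},
\label{resolvent}
\end{equation}
where
\begin{equation}
{\cal Q}=\frac{{\cal D}+(h_1-h_2)^2e_1}{h_3}=(N^2-5)h_1h_2+2h_1^2+2h_2^2+h_3(h_1+h_2-h_3).
\end{equation}
As a check, for $u_1=u_2$ one has ${\cal D}=\lambda{\cal Q}$ and ${\cal R}=1/\lambda$, as required by $(A+B)\ket F=0$.

\subsection{The integral over the spectral curve}

From now on ${\cal D}(w,\tau)$ and ${\cal Q}(w,\tau)$ denote the values at $(\lambda,u_1,u_2)=(w,1,\tau)$. Let ${\cal X}$ be the projective curve ${\cal D}=0$. At $N=3$ both polynomials contain the factor $e_1$, which we cancel, redefining
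\begin{equation}
{\cal Q}=w-4-4\tau,\qquad {\cal D}=(w-2-2\tau)^2-16(1-\tau+\tau^2).
\end{equation}
Then ${\cal X}$ is a smooth conic, that is, a sphere.

For $N\geq4$ the cubic is smooth, and ${\cal X}$ is a torus. To see this, put $\lambda'=e_1/3$, and let $e_2',e_3'$ be the symmetric polynomials of the differences $h_i-\lambda'$. Then
\begin{equation}
{\cal D}=N^2\lambda'^3+(N^2+3)\lambda'e_2'+(N^2-9)e_3'.
\end{equation}
At a singular point the gradients of $e_2'$ and $e_3'$ are linearly dependent, so the differences are $(m,m,-2m)$ in some order. The remaining conditions are $N^2\lambda'^2=(N^2+3)m^2$, which excludes $m=0$, and $(N^2+3)\lambda'=(9-N^2)m$. Together they require $N^2=1$.

By (\ref{resolvent}), $w$ is an eigenvalue of $A+\tau B$ at generic points of ${\cal X}$, and hence at all its finite points. Choose an eigenvector whose components are rational functions on ${\cal X}$. After local removal of common zeros and poles, its ray is defined everywhere. The expectation values $x,y$ of $A,B$ in this state are thus smooth real functions on ${\cal X}$, and
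\begin{equation}
x+\tau y=w .
\label{line}
\end{equation}
For $\im\tau\neq0$ they are simply $y=\im w/\im\tau$ and $x=\re w-y\,\re\tau$.

Take generic real $u_1,u_2$ and define
\begin{equation}
\eta=\frac{{\cal Q}\,d\tau}{(w-N)\,\partial_w{\cal D}},\qquad \omega=\frac{\eta}{u_1\tau-u_2},\qquad E=e^{u_1x+u_2y}.
\end{equation}
The form $d\tau/\partial_w{\cal D}$ is regular at finite points of a smooth curve. The points at infinity are distinct, with $w/\tau=2N,\pm2$ (or $6,-2$ at $N=3$). There $\eta$ has simple poles and $\omega$ is regular.

The line $w=N$ meets ${\cal X}$ transversally at $\tau=\frac12(1\pm i\sqrt{N^2-5})$. For $N\geq4$ it also meets it at $\tau=\frac12$, where ${\cal Q}$ vanishes. Hence $\omega$ has only two kinds of poles, all simple:

(i) The points $(w_j,u_2/u_1)$. There $E=e^{u_1w_j}$, and the residues $r_j$ equal those of ${\cal Q}/[(\lambda-Nu_1){\cal D}]$ at $\lambda=u_1w_j$.

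(ii) The two nonreal points with $w=N$. There (\ref{line}) forces $(x,y)=(N,0)$, so $E=e^{Nu_1}$. By the residue theorem on ${\cal X}$, their residues add up to $-\sum_jr_j$. This is also the residue of ${\cal Q}/[(\lambda-Nu_1){\cal D}]$ at $\lambda=Nu_1$, since that function falls as $\lambda^{-2}$.

It follows that
\begin{equation}
\oint\frac{d\lambda}{2\pi i}\,\frac{e^\lambda\,{\cal Q}}{(\lambda-Nu_1){\cal D}}=\sum_{\rm poles}E\,\mathrm{Res}\,\omega=\frac1{2\pi i}\int_{\cal X}\omega\wedge\bar\partial E,
\end{equation}
where the last step is Stokes' theorem. Equation (\ref{line}) gives $\bar\partial E=-(u_1\tau-u_2)E\,\bar\partial y$, and the denominator cancels as it did in Sec.~IV. Thus
\begin{equation}
\frac{\bra Fe^M\ket{R_0}}{\langle F\ket{R_0}}=e^{Nu_1}-Nu_2\int_{\cal X}dk\;e^{u_1x+u_2y},\qquad
dk=\frac{d^2\tau}{\pi}\,\re\bigg[\frac{{\cal Q}}{(w-N)\,\partial_w{\cal D}}\,\frac{\partial y}{\partial\bar\tau}\bigg].
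\label{ggrep}
\end{equation}
The integral runs over all branches $w(\tau)$, and the imaginary part again cancels between conjugate points. The measure is finite, because $\eta$ has only simple poles and $y$ is smooth. The identity extends to all $u_1,u_2$ by analyticity.

Since $-Nu_2=\frac12\alpha T\Omega$, this has exactly the form (\ref{S4rep}). The gluon-gluon spectrum is therefore given by (\ref{main}) with $k\,d^2w$ replaced by $dk$ and with
\begin{equation}
c_0=c_1=c_2=2\alpha,\qquad (\beta_0,\gamma_0)=(\alpha,0),\qquad (\beta,\gamma)=\frac{(x,y)}{2C_F}.
\end{equation}
At large $N$ and fixed $Nu_i$ one has ${\cal Q}/{\cal D}\to1/\lambda$, and the integral reduces to a single depth integral at $\gamma=0$.

\section{The degree of nonlinearity}

We now ask whether a simpler factorization exists for dijets containing a quark. Denote the six dipole cross sections in (\ref{Sigma}) by $\sigma^{(1)},\dots,\sigma^{(6)}$. By a factorization of $\Sm^{(4)}$ we mean a finite sum of terms
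\begin{equation}
\Pi\big(T\sigma^{(1)},\dots,T\sigma^{(6)}\big)\int d\mu(\lambda_1,\dots,\lambda_6)\,\exp\Big[-\tfrac12T\sum_l\lambda_l\sigma^{(l)}\Big].
\label{class}
\end{equation}
Here $\Pi$ is a polynomial and $\mu$ is a finite signed measure of compact support. Both must be independent of $f$, of $T$ and of the parton positions.

In momentum space each power in $\Pi$ gives one free-nucleon glue. Each $\lambda_l$ that does not vanish on the whole support of $\mu$ gives one collective glue. The sum of these two numbers is the degree of the term, and the degree of the factorization is the largest degree of its terms. The large-$N_c$ formula of \cite{QG} is of this type, with degree five.

\subsection{Uniqueness of the kernel}

Any sum of terms (\ref{class}) is the Laplace transform of a compactly supported distribution $W(\lambda_1,\dots,\lambda_6)$, with $\Pi$ acting as a differential operator. This distribution is unique.

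Indeed, fix a configuration with six distinct nonzero distances $\varrho_l$. The functions $1-{\rm J}_0(\kappa\varrho_l)$ of $\kappa$, where ${\rm J}_0$ is the Bessel function, are linearly independent, because their Taylor coefficients form a Vandermonde system. As $f\geq0$ varies, the vector $(\sigma^{(l)})$ therefore fills a cone with nonempty interior. The Laplace transform is entire and is determined by its values there.

Consequently $W$ is always the distribution given by (\ref{rep}). It lies in the plane parametrized by $(x,t)$, where it equals
\begin{equation}
W=\delta(x-a_0)\,\delta(t-p_0)-\partial_tK(x,t).
\end{equation}
Here $K\,dx\,dt$ is the image of $k\,d^2w$ under the map $w\mapsto(x,t)$.

\subsection{The singularity of the kernel}

The value $t=1$ is attained only at $w=\infty$. Near $t=1$ the function $K$ is thus determined by small $\zeta=1/w=\zeta_1+i\zeta_2$. We have $\bra FA\ket F=0$, since the color generators are traceless. With $m_2=\bra FA^2\ket F>0$, the expansion $\ket{\psi_w}\propto(1+\zeta A+\dots)\ket F$ gives
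\begin{equation}
x=2m_2\zeta_1+O(|\zeta|^2),\qquad 1-t=m_2|\zeta|^2+O(|\zeta|^3),\qquad k\,d^2w=\Big[\frac{m_2}{\pi}+O(|\zeta|)\Big]d^2\zeta .
\end{equation}
The functions $x$, $t$ and the density in brackets are analytic and even in $\zeta_2$.

In the variables $(\zeta_1,\zeta_2^2)$ the Jacobian of $(x,t)$ at the origin is $-2m_2^2\neq0$. The map therefore folds the $\zeta$ plane along $\zeta_2=0$. The image of the fold is an arc $t=t_*(x)$, with $1-t_*\simeq x^2/4m_2$. Just below the arc,
\begin{equation}
K(x,t)=\frac{K_0(x,t)}{\sqrt{t_*(x)-t}},
\end{equation}
with $K_0$ analytic and positive. Hence $\partial_tK$ grows as $(t_*-t)^{-3/2}$. It is not a finite measure in any neighborhood of a point of this arc, and it is nonzero on an open set adjacent to the arc.

Choose a point of the arc with small $x\neq0$. By (\ref{betagamma}), we have there $\beta\neq0$, $\gamma=-\beta+O(\beta^2)$ and $c_i-\beta-\gamma\simeq c_i$. All six thicknesses are nonzero. Three conclusions follow.

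First, the degree is at least seven. A term with fewer than six collective densities is supported on a coordinate hyperplane and misses the chosen point. If the degree were six or less, all other terms would have constant $\Pi$. Then $W$ would be a measure near that point, which it is not. Since (\ref{S4rep}) has degree seven, the minimal degree is exactly seven.

Second, the support of $W$ is two-dimensional. No finite sum of one-dimensional depth integrals can reproduce $\Sm^{(4)}$.

Third, $\beta$ and $\gamma$ have opposite signs at the chosen point. Every factorization must therefore contain the collective glue of negative thickness.

\section{Conclusions}

We have extended nonlinear $k_\perp$-factorization from the large-$N_c$ limit to finite $N_c$. The result, Eq.~(\ref{main}), holds for $q\to qg$, $\gamma^*\to q\bar q$, $g\to q\bar q$ and $g\to gg$, at arbitrary jet momenta and nuclear thickness. The process enters through the wave function, the Casimir operators and the color kernel (\ref{kR}) or (\ref{ggrep}). For dijets containing a quark, each final color multiplet is obtained separately.

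The sum over any number of intranuclear color transitions leaves just one explicit free-nucleon gluon density. Relative to the large-$N_c$ formula, it adds one integration and two collective gluon densities. For dijets containing a quark, both additions are unavoidable within the class (\ref{class}). We have not proved the corresponding lower bound for gluon-gluon dijets.

The formulas are exact within the framework of Sec.~II. They do not include radiative corrections, a finite coherence length or non-Gaussian correlations in the target. They also assume that the dipole cross section has the same shape at all depths. A numerical study of the finite-$N_c$ effects is outside the scope of this paper.

\end{document}
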